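\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Strong comparison and simplicity of the first eigenvalue for fully nonlinear singular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\proofof}[1]{\medskip\noindent{\it #1.}}
\newcommand{\finproof}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\section{Introduction}

The first Dirichlet eigenvalue of a linear uniformly elliptic operator is simple, because the strong maximum principle applies to the difference of two eigenfunctions (see \cite{BNV}). For the $p$-Laplacian this argument breaks down at critical points, and simplicity is obtained from the variational structure instead \cite{A}.

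Neither tool is available for the operators $F[u]:=F(\nabla u,D^2u)$ studied by Birindelli and Demengel in \cite{BD1}. These satisfy, for some $\alpha>-1$ and $0<a\le A$, all $p\neq0$ and all symmetric matrices $X,P$,
\begin{itemize}
\item[(H1)] $F(tp,\mu X)=|t|^\alpha\mu F(p,X)$ for $t\ne0$, $\mu\ge0$;
\item[(H2)] $a|p|^\alpha\tr P\le F(p,X+P)-F(p,X)\le A|p|^\alpha\tr P$ for $P\ge0$.
\end{itemize}
In a bounded domain $\Omega\subset\R^N$ they define
$$\bar\lambda=\sup\{\lambda:\ F[v]+\lambda v^{1+\alpha}\le0\mbox{ in }\Omega\mbox{ for some }v\in C(\Omega),\ v>0\}.$$
For smooth $\Omega$ they prove that the maximum principle holds below $\bar\lambda$, and that for $\lambda=\bar\lambda$ the problem
\begin{equation}\label{eig}
F[u]+\lambda|u|^\alpha u=0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega
\end{equation}
has a positive solution $\phi$. They ask whether $\bar\lambda$ is simple, whether it is isolated, and whether a Fredholm alternative holds.

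We show that simplicity is decided by the regularity of $F$ in the direction of the gradient. Consider the hypothesis
\begin{itemize}
\item[(H3)] $|F(p,X)-F(q,X)|\le L|p-q|\,|X|$ for $|p|=|q|=1$.
\end{itemize}
It is void for $|\nabla u|^\alpha\M^\pm_{a,A}(D^2u)$, where $\M^\pm_{a,A}$ are the Pucci operators, and more generally for $|\nabla u|^\alpha G(D^2u)$. It holds for the $p$-Laplacian ($\alpha=p-2$) and for the normalized $p$-Laplacian ($\alpha=0$). Our main result extends the maximum principle of \cite{BD1} to the endpoint.

\begin{theo}\label{main}
Let $F$ satisfy (H1)--(H3), let $\Omega$ be a bounded Lipschitz domain and let $\lambda>0$. Suppose that $v\in C(\Omega)$ is positive, that $u\in C(\overline\Omega)$ is nonpositive on $\partial\Omega$, and that
$$F[v]+\lambda v^{1+\alpha}\le0\ \mbox{ in }\Omega,\qquad F[u]+\lambda u^{1+\alpha}\ge0\ \mbox{ in }\{u>0\}.$$
Then either $u\le0$ in $\Omega$, or $u=tv$ for some $t>0$.
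\end{theo}

Let $\bar\lambda^-$ be the value of $\bar\lambda$ for the operator $\widetilde F(p,X)=-F(p,-X)$. It is the eigenvalue of $F$ with a negative eigenfunction.

\begin{theo}\label{simple}
Let $F$ satisfy (H1)--(H3) and let $\Omega$ be a bounded Lipschitz domain.
\begin{itemize}
\item[(i)] For $\lambda=\bar\lambda$, every solution of (\ref{eig}) which is positive somewhere is a multiple of $\phi$. No other $\lambda$ has a nontrivial nonnegative solution.
\item[(ii)] $\bar\lambda$ is isolated among the eigenvalues of (\ref{eig}).
\item[(iii)] If $f\in C(\Omega)$, $f\le0$ and $f\not\equiv0$, then $F[u]+\bar\lambda|u|^\alpha u=f$ has no nonnegative solution in $\Omega$. If $\bar\lambda\le\bar\lambda^-$, it has no solution of any sign that vanishes on $\partial\Omega$.
\end{itemize}
\end{theo}

Hypothesis (H3) cannot be dropped, nor weakened to any H\"older condition.

\begin{theo}\label{counter}
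Let $N\ge3$ and $0<\nu<1$. The operator
$$F(p,X)=\tr X+\frac12\Big(\frac{|p_1|}{|p|}\Big)^{\nu}|X|$$
satisfies (H1) and (H2) with $\alpha=0$, and there is a smooth bounded domain with connected boundary in which $\bar\lambda$ has two linearly independent positive eigenfunctions.
\end{theo}

The key ingredient of Theorem \ref{main} is a strong comparison principle which is valid at critical points.

\begin{theo}\label{scp}
Let $F$ satisfy (H1)--(H3). Let $u\le v$ be continuous and satisfy
\begin{equation}\label{pair}
F[u]\ge f(x,u),\qquad F[v]\le f(x,v)
\end{equation}
near a point $z_0$ where $u(z_0)=v(z_0)$. If $f$ is Lipschitz near $(z_0,u(z_0))$ and $f(z_0,u(z_0))\ne0$, then $u\equiv v$ near $z_0$.
\end{theo}

The condition $f\neq0$ is needed: for $p>2$ and a suitable $c$, both $0$ and $|x|^{p/(p-2)}$ solve $\Delta_pu=cu$. The theorem is new also for the $p$-Laplacian.

\begin{cor}\label{plap}
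Let $1<p<\infty$, $\Lambda\in\R$, and let $f$ be positive and locally Lipschitz on $(0,\infty)$. Let $u\le v$ be $C^1$ functions in a domain, one of which is a positive weak solution of $-\Delta_pw=f(w)$. If $-\Delta_pu+\Lambda u\le-\Delta_pv+\Lambda v$ weakly, then $u\equiv v$ or $u<v$.
\end{cor}

Let us compare these statements with earlier work. For uniformly elliptic operators ($\alpha=0$) without a singularity at $p=0$, simplicity is known; see e.g.\ \cite{QS}. For $|\nabla u|^\alpha G(D^2u)$, Birindelli and Demengel proved it for radial solutions \cite{BD3}, and in smooth domains with connected boundary (\cite{BD4} for $\alpha\le0$, \cite{BD5} for $\alpha>0$). In \cite{BD4} they also treat plane domains with two boundary components, by Sard's theorem, and they deduce isolation from simplicity. For the normalized $p$-Laplacian, simplicity was proved in \cite{CFK}, again when the boundary is smooth and connected. These restrictions come from the lack of a strong comparison principle on the critical set. Theorem \ref{simple} removes them for all $\alpha>-1$ and all $N$. On the other hand, \cite{BD4,BD5} allow lower order terms, which we do not consider.

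Damascelli and Sciunzi \cite{DS} proved Corollary \ref{plap} for $p>\frac{2N+2}{N+2}$. Le \cite{Le} recently reached $p>\frac32$, showed that their weighted Sobolev method cannot go further, and left the range $1<p\le\frac32$ open.

Our proofs are two-point forms of Bernstein's method, in the tradition of \cite{IL,Ba}. As in \cite{DS}, we exploit the fact that the Hessian cannot be too small when $f\neq0$. The new device in Theorem \ref{scp} is to maximize over the segments contained in the closure of $\{u<v\}$, with a penalization that is superadditive along segments. Near $\partial\Omega$ we combine a barrier for thin sets, as in \cite{BNV}, with an inf-convolution over variable balls, inspired by \cite{Ca}.

Two questions are not settled here.
\begin{itemize}
\item {\bf Rough domains.} Theorem \ref{scp} is local, so the Lipschitz boundary enters Theorem \ref{main} only through Proposition \ref{attained}. We do not know whether that proposition holds in every bounded domain.
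\item {\bf Vanishing right-hand side.} The method gives nothing for $F[u]=0$, in particular for $p$-harmonic functions.
\end{itemize}

Section 2 contains the definitions and three lemmas. Theorems \ref{scp} and \ref{main} are proved in Section 3, using a $C^1$ regularity result which is established independently in Section 4. Section 5 is devoted to Theorem \ref{simple}, and the appendix to Theorem \ref{counter}.

\section{Preliminaries}

We write $|X|$ for the operator norm and $\M^\pm$ for $\M^\pm_{a,A}$. By (H1) and (H2),
$$|p|^\alpha\M^-(P)\le F(p,X+P)-F(p,X)\le|p|^\alpha\M^+(P),\qquad |F(p,X)|\le NA|p|^\alpha|X|.$$
By (H1) and (H3),
\begin{equation}\label{H3}
|F(p,X)-F(q,X)|\le C|p|^{\alpha}\frac{|p-q|}{|q|}|X|\qquad\mbox{if }|p-q|\le\tfrac12|q|.
\end{equation}
Throughout the paper
$$\kappa=\frac{2+\alpha}{1+\alpha},\qquad m\ge4\ \mbox{ is a fixed even integer with } m>\kappa .$$
Thus $\frac1{m-1}<1+\alpha$. In two-point arguments $r$ stands for $|x-y|$. We use the notion of solution of \cite{BD1}.

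\begin{defi}\label{def}
Let $f$ be continuous. A locally bounded lower semicontinuous function $v$ satisfies $F[v]\le f(x,v)$ if
\begin{itemize}
\item[(i)] $F[\varphi](x)\le f(x,v(x))$ whenever $\varphi\in C^2$, $v-\varphi$ has a local minimum at $x$ and $\nabla\varphi(x)\ne0$;
\item[(ii)] $f(x,c)\ge0$ in every ball in which $v$ is equal to a constant $c$.
\end{itemize}
Subsolutions are defined symmetrically. Solutions are continuous functions which are both subsolutions and supersolutions.
\end{defi}

Condition (i) extends by continuity to the elements $(q,Y)$, $q\ne0$, of the closed semijet $\bar J^{2,-}v(x)$; see \cite{CIL}. Changing $u$ into $-u$ exchanges $F$ and $\widetilde F$, and $\widetilde F$ satisfies the same hypotheses as $F$. We shall use the following published results.

\begin{theo}[\cite{BD0,BD1,BD2}]\label{known}
Let $F$ be continuous for $p\neq0$ and satisfy (H1) and (H2), and let $\Omega$ be a bounded Lipschitz domain.
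\begin{itemize}
\item[(a)] A nonnegative supersolution of $F[v]=0$ in $\Omega$ is positive or identically zero.
\item[(b)] If $f\in C(\overline\Omega)$ and $f\le0$, then $F[u]=f$ has a nonnegative solution $u\in C(\overline\Omega)$ vanishing on $\partial\Omega$. If $\Omega$ is smooth, a H\"older norm of $u$ is bounded in terms of $\|f\|_\infty$.
\item[(c)] $0<\bar\lambda<\infty$, and (\ref{eig}) has a positive solution $\phi\in C(\overline\Omega)$ for $\lambda=\bar\lambda$.
\item[(d)] If $\Omega$ is smooth and $\lambda<\bar\lambda$, the subsolutions of (\ref{eig}) are nonpositive.
\end{itemize}
\end{theo}

The first lemma says that a strict supersolution cannot be too flat. The trick of moving the center comes from \cite{BD0}.

\begin{lemme}\label{nondeg}
Let $F[v]\le-f_0<0$ near $\overline B_\rho(x_0)$. There is $c_0=c_0(N,A,\alpha,f_0)>0$ such that
$$v(x)\ge\min_{\partial B_\rho(x_0)}v+c_0(\rho^\kappa-|x-x_0|^\kappa)\quad\mbox{in }\overline B_\rho(x_0).$$
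In particular, $v(x)\ge v(x_0)-C|x-x_0|^m$ cannot hold near $x_0$.
\end{lemme}

\proofof{Proof} Choose $c_0$ such that $|F[-c_0|x|^\kappa]|<f_0$ for $x\neq0$. Suppose the inequality fails. Then for $y=x_0$, and hence for all $y$ near $x_0$, the minimum of $v+c_0|\cdot-y|^\kappa$ over $\overline B_\rho(x_0)$ is attained inside the ball. By Definition \ref{def}(i) the minimum point is $y$. So $v(y)\le v(x)+c_0|x-y|^\kappa$ for all $x,y$ near $x_0$. Since $\kappa>1$, $v$ is constant near $x_0$, against Definition \ref{def}(ii). The last assertion follows by letting $\rho\to0$, since $m>\kappa$. \finproof

This lemma shows that condition (ii) of Definition \ref{def}, like (i), passes to locally uniform limits.

The second lemma is the basis of all our estimates. It is a variant of \cite[Lemma III.1]{IL}.

\begin{lemme}\label{two}
Let $u$ be upper semicontinuous, $v$ lower semicontinuous and $\varphi\in C^2$. Suppose that $u(x')-v(y')-\varphi(x',y')$ has a local maximum at $(x,y)$. Set $p=\nabla_x\varphi(x,y)$ and $q=-\nabla_y\varphi(x,y)$. Assume that $q\ne0$, that $\vartheta:=|p-q|/|q|\le\frac12$, and that
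\begin{equation}\label{hess}
D^2\varphi(x,y)(\sigma,\tau)\cdot(\sigma,\tau)\le B(\sigma-\tau)\cdot(\sigma-\tau)+P\sigma\cdot\sigma\qquad(\sigma,\tau\in\R^N),
\end{equation}
where $|B|\le\beta$ and $\beta>0$. Let $b=0$, or let $-b$ be a negative eigenvalue of $B$. Then there are $(p,X)\in\bar J^{2,+}u(x)$ and $(q,Y)\in\bar J^{2,-}v(y)$ such that, for every symmetric matrix $Z$,
\begin{equation}\label{key}
\frac{F(p,X+Z)-F(q,Y+Z)}{|p|^\alpha}+cb+c\frac{|Y|^2}\beta\le\M^+(P)+C\beta\vartheta^2+C\vartheta|Z|.
\end{equation}
The constants $c,C>0$ depend only on $F$ and $N$. If $p=q$, (H3) is not needed.
\end{lemme}

\proofof{Proof} By adding a nonnegative quadratic form centered at $(x,y)$ to $\varphi$, we may assume equality in (\ref{hess}). Subtract $\frac12P(x'-x)\cdot(x'-x)$ from both $u$ and $\varphi$, and apply \cite[Theorem 3.2]{CIL} with $\varepsilon=1/(4\beta)$. We obtain $X=X'+P$ and $Y$ in the semijets, with $Y\le6\beta I$ and
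$$X'\sigma\cdot\sigma-Y\tau\cdot\tau\le\Big(B+\frac{B^2}{2\beta}\Big)(\sigma-\tau)\cdot(\sigma-\tau)\le2\beta|\sigma-\tau|^2.$$
The choice $\tau=\sigma-tY\sigma$ gives $X'\le Y-(2t-8\beta t^2)Y^2$. With $t=1/(8\beta)$ this reads $Y-X'\ge Y^2/(8\beta)\geq0$. If $b>0$, taking $\sigma=-\tau$ to be a unit eigenvector for $-b$ gives $(Y-X')\sigma\cdot\sigma\ge2b$. Hence $\tr(Y-X')\ge b+|Y|^2/(16\beta)$. By (H2) and (\ref{H3}),
$$F(p,X+Z)-F(q,Y+Z)\le|p|^\alpha\big(\M^+(P)-a\tr(Y-X')+C\vartheta(|Y|+|Z|)\big),$$
and Young's inequality gives (\ref{key}). \finproof

We take $Z=0$ and $b=0$ unless otherwise stated. The third lemma is the weak comparison principle of \cite{BD0}, in the form that we need. It does not use (H3).

\begin{lemme}\label{weak}
Let $\mathcal O$ be bounded and open. Let $w_1$ and $-w_2$ be bounded and upper semicontinuous in $\overline{\mathcal O}$, with $F[w_1]\ge f_1(x,w_1)$ and $F[w_2]\le f_2(x,w_2)$ in $\mathcal O$. Assume that $f_2<0$ on $\mathcal O\times[\inf w_2,\sup w_2]$. If the maximum of $w_1-w_2$ is not attained on $\partial\mathcal O$, then $f_1(\bar x,w_1(\bar x))\le f_2(\bar x,w_2(\bar x))$ at some maximum point $\bar x$.
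\end{lemme}

\proofof{Proof} Let $(x_j,y_j)$ maximize $w_1(x)-w_2(y)-j|x-y|^m$. Along a subsequence, $x_j$ and $y_j$ tend to a maximum point $\bar x$, with $w_1(x_j)\to w_1(\bar x)$ and $w_2(y_j)\to w_2(\bar x)$. By Lemma \ref{nondeg}, $x_j\ne y_j$. Lemma \ref{two} with $p=q$ and $P=0$ gives $f_1(x_j,w_1(x_j))\le f_2(y_j,w_2(y_j))$. Let $j\to\infty$. \finproof

\section{Strong comparison and maximum principle}

In Sections 3 to 5, $F$ satisfies (H1)--(H3).

\subsection{The strong comparison principle}

Replacing $(F,u,v,f(x,s))$ by $(\widetilde F,-v,-u,-f(x,-s))$ if necessary, we may assume in Theorem \ref{scp} that $f\le-f_0<0$ near $(z_0,u(z_0))$. We begin with $C^1$ functions.

\begin{prop}\label{scpC1}
Theorem \ref{scp} holds if $u$ and $v$ are $C^1$.
\end{prop}

\proofof{Proof} Fix a ball $B_0$ centered at $z_0$, so small that $u$ and $v$ are $\ell$-Lipschitz in $B_0$, and that $f$ is Lipschitz and at most $-f_0$ for the relevant values of its arguments. Put
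$$w=v-u,\qquad D=\{x\in B_0:\ w(x)>0\},\qquad\Gamma=\partial D\cap B_0 .$$
Suppose that $D\ne\emptyset$. Then $\Gamma\neq\emptyset$, and on $\Gamma$ we have $u=v$ and $\nabla u=\nabla v$.

\medskip\noindent{\bf Step 1.} {\it $\nabla u=\nabla v=0$ on $\Gamma$.}

Suppose that $e=\nabla u(z)\ne0$ for some $z\in\Gamma$. Take $x_1\in D$ close to $z$, and let $z_1$ be a zero of $w$ nearest to $x_1$. Put $\rho=|x_1-z_1|$. Fix $n\geq1$ with $a(n+1)>A(N-1)$, and for $0<s\le1$ let
$$\eta(x)=s\big(\rho^n|x-x_1|^{-n}-1\big).$$
On the annulus $\mathcal A=\{\rho/2\le|x-x_1|\le2\rho\}$ we have $\M^-(D^2\eta)\ge cs\rho^{-2}$ and $|\nabla\eta|\le Cs/\rho$. On its outer sphere $\eta\le-s/2$. Choose $\delta\le|e|/4$ with $\delta^2<s$. If $x_1$ is close enough to $z$, then $|\nabla u-e|\le\delta$ in $\overline B_{3\rho}(x_1)\subset B_0$.

For small $h>0$, let $(x,y)\in\mathcal A\times\overline B_{3\rho}(x_1)$ maximize
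$$u(x)-v(y)-e\cdot(x-y)-\frac{r^2}{2h}+h\eta(x).$$
This function vanishes at $(z_1,z_1)$. Hence
$$0\le-w(y)+\delta r-\frac{r^2}{2h}+h\eta(x).$$
It follows that $r\le Ch$, $w(y)\le Ch$ and $\eta(x)\ge-\delta^2/2$. The last inequality keeps $x$ off the outer sphere. For small $h$ the first two keep $x$ off the inner sphere, near which $w$ is positive, and they show that $y$ is an interior point.

Here $p=\nabla u(x)$, $q=p+h\nabla\eta(x)$ and $|f(x,u(x))-f(y,v(y))|\le Ch$. Lemma \ref{two} with $B=I/h$ and $P=-hD^2\eta(x)$ gives $\M^-(D^2\eta)\le C+C|\nabla\eta|^2$ at $x$. Thus
$$cs-Cs^2\le C\rho^2,$$
with constants independent of $s$ and $\rho$. This is false if we take first $s$ and then $\rho$ small.

\medskip
Since $D$ is open, some point of $\Gamma$ lies on the boundary of a ball contained in $D$. We take this point as the origin. Then $B_\rho(\rho\mathbf n)\subset D$ for some unit vector $\mathbf n$ and all small $\rho$. Fix $R$ with $\overline B_R=\overline B_R(0)\subset B_0$, and let
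$$\chi(x)=\ell\,\frac{|x|^m}{R^m},\qquad\Sigma=\{(x,y):\ x\ne y,\ [x,y]\subset\overline D\cap\overline B_R\},$$
where $[x,y]$ is the segment from $x$ to $y$.

\medskip\noindent{\bf Step 2.} {\it If $M$ is large enough, then}
\begin{equation}\label{seg}
u(x)-v(y)\le r\big(\chi(x)+\chi(y)\big)+Mr^m\qquad\mbox{\it on }\Sigma.
\end{equation}

Suppose not. Since $u(x)-v(y)\le\ell r$, there is a least $\mu>0$ such that
$$u(x)-v(y)\le\varphi(x,y):=r\big(\mu+\chi(x)+\chi(y)\big)+Mr^m\qquad\mbox{on }\Sigma .$$
If $x$ and $y$ tend to a point of $D$, then $(u(x)-v(y))/r\to-\infty$. If they tend to a point of $\Gamma$, this quotient is at most $(u(x)-u(y))/r$, which tends to $0$ by Step 1. Hence equality holds at some $(x,y)\in\Sigma$. Both $x$ and $y$ lie in the open ball $B_R$, because $\chi=\ell$ on $\partial B_R$.

We claim that $[x,y]\subset D$. If $z$ is an interior point of the segment, the convexity of $\chi$ and the strict superadditivity of $r^m$ give
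\begin{equation}\label{super}
\varphi(x,z)+\varphi(z,y)<\varphi(x,y).
\end{equation}
If such a point $z$ were in $\Gamma$, we would get
$$u(x)-v(y)=[u(x)-v(z)]+[u(z)-v(y)]\le\varphi(x,z)+\varphi(z,y)<\varphi(x,y),$$
which is false. If $x\in\Gamma$, let $z\to x$ along the segment. By (\ref{super}),
$$u(x)-u(z)\ge\varphi(x,y)-\varphi(z,y)\ge\mu|x-z|,$$
contradicting $\nabla u(x)=0$. In the same way $y\in\Gamma$ contradicts $\nabla v(y)=0$. The claim is proved. Consequently all pairs near $(x,y)$ belong to $\Sigma$, and $(x,y)$ is an unconstrained local maximum of $u(x)-v(y)-\varphi(x,y)$.

Put $e=(x-y)/r$ and $g=\mu+\chi(x)+\chi(y)+mMr^{m-1}$. Then
$$p=\nabla u(x)=ge+r\nabla\chi(x),\qquad q=ge-r\nabla\chi(y).$$
Let $M\to\infty$; the constants below do not depend on $M$. From $Mr^{m-1}\le\ell$ we get $r\to0$. Since $u(x)>v(y)$, we have $w(x)\le\ell r\to0$, so all limit points of $x$ lie in $\Gamma$. By Step 1, $p\to0$, and therefore $g\to0$.

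Since $\chi\le g$ at $x$ and $y$, at both points
$$|\nabla\chi|\le Cg^{1-1/m},\qquad|D^2\chi|\le Cg^{1-2/m}.$$
Moreover $r\le g^{1/(m-1)}$, so $rg^{-1/m}\to0$. Hence $|p|$ and $|q|$ lie between $g/2$ and $2g$, and $\vartheta\le Crg^{-1/m}\to0$. The left-hand side of (\ref{hess}) is at most
$$C\frac gr|\sigma-\tau|^2+Cg^{1-1/m}|\sigma-\tau|(|\sigma|+|\tau|)+Crg^{1-2/m}(|\sigma|^2+|\tau|^2).$$
Using $|\tau|\le|\sigma|+|\sigma-\tau|$ and Young's inequality, we see that (\ref{hess}) holds with
$$B=\beta I,\qquad\beta=Cg/r,\qquad P=Crg^{1-2/m}I.$$

Now $F(q,Y)\le-f_0$ forces $|Y|\ge cg^{-\alpha}$. Also $0<u(x)-v(y)\le\ell r$, so that $F(p,X)-F(q,Y)\ge-Cr$. Thus (\ref{key}) yields
$$c\,r\,g^{-1-2\alpha}\le Crg^{-\alpha}+Crg^{1-2/m},$$
that is, $c\le Cg^{1+\alpha}+Cg^{2(1+\alpha-1/m)}$. Both exponents are positive, so this is impossible as $g\to0$. This proves (\ref{seg}).

\medskip\noindent{\bf Step 3.} {\it Conclusion.}

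Let $\rho$ be small and $y_0=\rho\mathbf n$. By (\ref{seg}) with $x=0$,
$$v(y)\ge v(0)-C_1|y|^m\qquad\mbox{in }\overline B_\rho(y_0),$$
with $C_1$ independent of $\rho$. Lemma \ref{nondeg} then gives
$$v(y)\ge v(0)-C_1(2\rho)^m+c_0(\rho^\kappa-|y-y_0|^\kappa)\qquad\mbox{in }\overline B_\rho(y_0).$$
For $0<c_1\le c_0/2$ consider
$$\psi(y)=v(0)+c_1(\rho^\kappa-|y-y_0|^\kappa)-C_1|y|^m$$
in the annulus $\rho/2\le|y-y_0|\le\rho$. Recall that $m>\kappa$. If $\rho$ is small, depending on $c_1$, then $\psi\le v$ on both boundary spheres, $|\nabla\psi|$ is comparable to $c_1\rho^{\kappa-1}$, and $|D^2\psi|\le Cc_1\rho^{\kappa-2}$. So $|F[\psi]|\le Cc_1^{1+\alpha}<f_0$ if $c_1$ is small. Therefore $v-\psi$ has no interior minimum, and $\psi\le v$ in the annulus. As $\psi(0)=v(0)$, we obtain
$$\nabla v(0)\cdot\mathbf n\ge c_1\kappa\rho^{\kappa-1}>0,$$
contradicting Step 1. \finproof

\proofof{Proof of Theorem \ref{scp}} We insert two solutions between $u$ and $v$. After a translation in the variable $s$, we may assume that $u(z_0)=3\delta/2$, where $\delta>0$ is as small as we wish. Then $u$ and $v$ take values in $(\delta,2\delta)$ on $\overline B$, for every small ball $B$ centered at $z_0$. Since $f\le-f_0$ is Lipschitz, for small $\delta$ the function $s\mapsto f(x,s)s^{-1-\alpha}$ is strictly increasing on $(0,2\delta]$.

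Comparison holds in $B$ for semicontinuous sub- and supersolutions $w_1,w_2$ with values in $[\delta,2\delta]$. Indeed, suppose that $w_1\le w_2$ on $\partial B$ and $\theta=\max w_1/w_2>1$. Lemma \ref{weak}, applied to $w_1$ and $\theta w_2$, gives $f(\bar x,\theta s)\le\theta^{1+\alpha}f(\bar x,s)$ with $s=w_2(\bar x)$. This contradicts the strict monotonicity.

Let $g$ be $u$ or $v$. We use Perron's method \cite{I}, checking the points that are specific to Definition \ref{def}. Let $w$ be the supremum of the subsolutions on $\overline B$ with values in $[\delta,2\delta]$ which are at most $g$ on $\partial B$. Then $u\le w\le v$. Let $w^*$ and $w_*$ be the semicontinuous envelopes of $w$.

The function $w^*$ is a subsolution, condition (ii) being automatic because $f<0$. The usual bump construction shows that $w_*$ satisfies Definition \ref{def}(i). If $w_*$ were a constant $c$ near some point $x_1$, then for small $\rho$ we could replace $w^*$ near $x_1$ by
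$$\max\big(w^*,\ c+c_0(\rho^\kappa-|x-x_1|^\kappa)\big),$$
with $c_0$ as in the proof of Lemma \ref{nondeg}. This would be an admissible subsolution exceeding $w$ somewhere. So $w_*$ is a supersolution.

Let $x_0\in\partial B$, let $B_\rho(x_1)$ be an exterior ball tangent at $x_0$, and put $\psi=\rho^{-n}-|x-x_1|^{-n}$ with $n$ as in Step 1 above. Then $\nabla\psi\ne0$ and $\M^+(D^2\psi)<0$ on $\overline B$. Given $\varepsilon>0$, for large $K$ the function $\max(u,g(x_0)-\varepsilon-K\psi)$ is admissible, and every admissible function lies below $g(x_0)+\varepsilon+K\psi$. Hence $w^*=w_*=g$ on $\partial B$. By comparison, $w$ is a continuous solution.

We have obtained solutions $\bar u,\bar v\in C(\overline B)$ with boundary values $u$ and $v$, and $u\le\bar u\le\bar v\le v$. They agree at $z_0$, and they are $C^1$ in $B$ by Theorem \ref{C1} below. By Proposition \ref{scpC1} the set $\{\bar u=\bar v\}$ is open and closed in $B$, so $\bar u\equiv\bar v$. Thus $u=v$ on $\partial B$, for every small ball $B$ centered at $z_0$. \finproof

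\proofof{Proof of Corollary \ref{plap}} Let $w\in\{u,v\}$ be the solution, and put
$$f_1(x,s)=-f(w(x))+\Lambda(s-w(x)).$$
Then $\Delta_pu\ge f_1(x,u)$ and $\Delta_pv\le f_1(x,v)$ weakly. These inequalities also hold in the sense of Definition \ref{def}. Indeed, (ii) is clear, and a test function violating (i) would contradict the weak comparison principle in a small ball. The function $f_1$ is locally Lipschitz and is negative at the contact points. So the contact set is open by Proposition \ref{scpC1}, and it is also closed. \finproof

\subsection{The maximum principle}

Theorem \ref{main} is a consequence of Theorem \ref{scp} and of the following result.

\begin{prop}\label{attained}
Under the hypotheses of Theorem \ref{main}, if $u$ is positive somewhere, then $u/v$ attains its supremum in $\Omega$.
\end{prop}

\proofof{Proof of Theorem \ref{main}} Suppose that $u$ is positive somewhere, and let $t=\max u/v>0$. Then $u\le tv$, and the set $\{u=tv\}$ is nonempty and closed in $\Omega$. It is open by Theorem \ref{scp} with $f(s)=-\lambda s^{1+\alpha}$, $s>0$. Hence $u\equiv tv$. \finproof

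\proofof{Proof of Proposition \ref{attained}} We need two auxiliary objects. Write $d(x)={\rm dist}(x,\partial\Omega)$.

First, there is a smooth vector field $\xi$ on $\R^N$ such that
\begin{equation}\label{field}
\overline B_h(x+h\xi(x))\subset\Omega\qquad\mbox{for all }x\in\overline\Omega\mbox{ and all small }h>0.
\end{equation}
In a chart where $\Omega$ is a Lipschitz epigraph, a large multiple of the vertical direction has this property. The property survives gluing by a partition of unity, since the corresponding displacements can be performed one after the other.

Second, for every $\Lambda>0$ there are $d_0>0$ and $k\in C^2(\overline\Omega)$ such that
\begin{equation}\label{k}
|k-1|+|\nabla k|\le\tfrac12\ \mbox{ in }\Omega,\qquad\M^+(D^2k)\le-\Lambda\ \mbox{ in }\Omega\cap\{d<d_0\}.
\end{equation}
To see this, take a smooth function $0\le\chi\le1$, equal to $1$ on $\{d<d_0\}$ and to $0$ on $\{d>2d_0\}$. Solve $\M^+(D^2k)=-\Lambda\chi$ in a fixed ball containing $\overline\Omega$, with boundary value $1$. By the Alexandrov--Bakelman--Pucci estimate and the interior $W^{2,s}$ and $C^{2,\gamma}$ estimates \cite[Chapters 3, 7, 8]{CC}, $k\in C^2(\overline\Omega)$ and $\|k-1\|_{C^1(\overline\Omega)}\le C\Lambda\|\chi\|_{L^{N+1}}$. This tends to $0$ with $d_0$, because $\partial\Omega$ has measure zero.

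Let $U=\log u$ on $\{u>0\}$ and $V=\log v$. The constants $K$ and $\Lambda$ will be chosen below, in this order and independently of $h$. For small $h>0$ put $\theta=1/(1+Kh)$ and
$$\varphi(x,y)=h\,k(x)\,\omega(\zeta),\qquad\zeta=\frac{y-x}h-\xi(x),\qquad\omega(\zeta)=-\log(1-|\zeta|^m).$$
Consider $U(x)-\theta V(y)-\varphi(x,y)$ on the open set $\{u(x)>0,\ |\zeta|<1\}$. By (\ref{field}), $y$ stays in a compact subset of $\Omega$. So this function tends to $-\infty$ at the boundary of the set, and it attains its maximum at some point $(x,y)$.

\medskip\noindent{\bf Claim.} {\it For suitable $K$ and $\Lambda$, we have $d(x)\ge d_0$ for all small $h$.}

\medskip
Suppose that $d(x)<d_0$. If $\zeta=0$, then $v(y')\ge v(y)-C_h|y'-y|^m$ for $y'$ near $y$, which Lemma \ref{nondeg} excludes. So $\gamma:=|\nabla\omega(\zeta)|>0$. Put
$$\delta=\frac1{m-1}<1+\alpha,\qquad G=\gamma^{1-\delta}+\gamma^2 .$$
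A direct computation gives $\omega\le\gamma\le G$ and $|D^2\omega|\le CG$ at $\zeta$. From now on $c$ and $C$ are independent of $K$, $\Lambda$ and $h$. We have
$$q=-k\nabla\omega,\qquad p-q=-hk(D\xi)^T\nabla\omega+h\omega\nabla k .$$
So $|p|$ and $|q|$ are comparable to $\gamma$, and $\vartheta\le Ch$. With $\dot\zeta=(\tau-\sigma)/h-D\xi\,\sigma$, the left-hand side of (\ref{hess}) equals
$$h\big[kD^2\omega\,\dot\zeta\cdot\dot\zeta-k\nabla\omega\cdot D^2\xi(\sigma,\sigma)+2(\nabla k\cdot\sigma)(\nabla\omega\cdot\dot\zeta)+\omega D^2k\,\sigma\cdot\sigma\big].$$
Hence (\ref{hess}) holds with
$$B=\beta I,\qquad\beta=CG/h,\qquad P=ChG\,I+h\omega D^2k .$$
By (\ref{k}), $\M^+(P)\le ChG-h\Lambda\omega$.

Apply Lemma \ref{two} to $U$ and $\theta V$, with $Z=q\otimes q$. By (H1), the inequalities satisfied by $u$ and $v$ become
$$F(p,X+p\otimes p)\ge-\lambda,\qquad F\big(q,Y+(1+Kh)Z\big)\le-\lambda\theta^{1+\alpha}.$$
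If $Kh\le1$, the second one implies $F(q,Y)\le-c$, and so $|Y|\ge c\gamma^{-\alpha}$. Since $|p\otimes p-Z|\le Ch\gamma^2$, (H2) gives
$$F(p,X+Z)-F(q,Y+Z)\ge-CKh-Ch\gamma^{2+\alpha}+cKh\gamma^{2+\alpha}.$$
Inserting these bounds in (\ref{key}) and dividing by $h$, we find
\begin{equation}\label{three}
cK\gamma^2+c\,\frac{\gamma^{-2\alpha}}{G}+\Lambda\omega\le CG+CK\gamma^{-\alpha}.
\end{equation}

Fix $K$ with $cK\ge2C$. The first term on the left then exceeds the right-hand side for $\gamma\ge\gamma_1$, say. As $\gamma\to0$ the second term is of order $\gamma^{\delta-1-2\alpha}$. Because $\delta<1+\alpha$, it dominates both $\gamma^{1-\delta}$ and $\gamma^{-\alpha}$, so (\ref{three}) also fails for $\gamma\le\gamma_0$, for some $\gamma_0>0$. The numbers $\gamma_0$ and $\gamma_1$ do not depend on $\Lambda$. For $\gamma_0\le\gamma\le\gamma_1$, $\omega$ is bounded below by a positive constant, and (\ref{three}) fails if $\Lambda$ is large. This proves the claim.

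Along a sequence $h\to0$, the points $x$ and $y$ therefore converge to some $\bar x\in\Omega$. For any $z$ with $u(z)>0$, comparison with the pair $(z,z+h\xi(z))$ gives
$$U(z)-\theta V(z+h\xi(z))\le U(x)-\theta V(y).$$
In the limit, $u(z)/v(z)\le u(\bar x)/v(\bar x)$. \finproof

\section{Lipschitz and $C^1$ regularity}

For operators $|\nabla u|^\alpha G(D^2u)$, solutions are known to be $C^{1,\beta}$ \cite{BD4,IS}. Since our operators may depend on the direction of the gradient, we prove the following statement. Only the results of Section 2 are used.

\begin{theo}\label{C1}
If $f$ is locally Lipschitz, every solution of $F[u]=f(x,u)$ is $C^1$.
\end{theo}

We start with two estimates obtained by the method of \cite{IL}. In both, $\omega(r)=r-r^{3/2}$ with $r\le\frac14$, so that $\omega\ge r/2$, $\frac14\le\omega'\le1$ and $\omega''=-\frac34r^{-1/2}$.

\begin{lemme}\label{lip}
If $u\in C(\overline B_1)$, $|u|\le1$ and $-1\le F[u]\le1$ in $B_1$, then $\Lip(u;B_{1/2})\le C$.
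\end{lemme}

\proofof{Proof} Let $\eta=1-|x|^2$ and $\chi=\Lambda\eta^{-2}$, with $\Lambda>16$. It is enough to show that, for large $\Lambda$,
$$u(x)-u(y)\le\chi(x)\omega(r)\qquad\mbox{whenever }x\in B_1,\ r\le\eta(x)/4 .$$
If not, the difference of the two sides has a positive maximum, since $u(x)-u(y)\to0$ as $\eta(x)\to0$. At a maximum point $0<r\le4\eta^2/\Lambda<\eta/4$, so the maximum is interior.

Put $e=(x-y)/r$. Then $q=\chi\omega'e$ and $\vartheta\le Cr/\eta\le C/\Lambda$. The mixed term in the Hessian of $\chi(x)\omega(r)$ satisfies
$$2\omega'(\nabla\chi\cdot\sigma)\,e\cdot(\sigma-\tau)\le\tfrac14\chi r^{-1/2}\big(e\cdot(\sigma-\tau)\big)^2+C\chi r^{1/2}\eta^{-2}|\sigma|^2 .$$
So Lemma \ref{two} applies with $\beta=\chi/r$, $b=\frac12\chi r^{-1/2}$ and $P=C\chi r^{1/2}\eta^{-2}I$. It gives
$$c\chi r^{-1/2}\le C\chi r^{1/2}\eta^{-2}+C\chi^{-\alpha}.$$
Hence $c\le C\Lambda^{-1}+C\Lambda^{-1-\alpha}$, which is false for large $\Lambda$. \finproof

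\begin{lemme}\label{flat}
For each $\delta\in(0,\frac12)$ there is $\varepsilon>0$ with the following property. If $|e|=1$, $\Lip(u;B_1)\le2$, $|u-e\cdot x|\le\varepsilon$ and $-\varepsilon\le F[u]\le\varepsilon$ in $B_1$, then $\Lip(u-e\cdot x;B_{1/2})\le\delta$.
\end{lemme}

\proofof{Proof} Fix $x_1\in B_{1/2}$, and suppose that
$$u(x)-u(y)-e\cdot(x-y)-\delta\omega(r)-\delta|x-x_1|^2$$
has a positive maximum on $\{x,y\in\overline B_1,\ r\le\frac14\}$. At a maximum point $r>0$ and $\delta r/2+\delta|x-x_1|^2\le2\varepsilon$. So the maximum is interior if $\varepsilon$ is small. Moreover $\delta|x-x_1|^2\le3r$ and $\frac12\le|q|\le\frac32$, whence $\vartheta^2\le C\delta r$. Lemma \ref{two} with $\beta=\delta/r$, $b=\frac34\delta r^{-1/2}$ and $P=2\delta I$ gives $c\delta r^{-1/2}\le C\delta+C\varepsilon$. Since $r\le4\varepsilon/\delta$, this is false for small $\varepsilon$. So the function is nonpositive, and we conclude by taking $x=x_1$. \finproof

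\proofof{Proof of Theorem \ref{C1}} We adapt an idea used in \cite{JS} for the normalized $p$-Laplacian: a suitable convex function of the gradient is a subsolution where the gradient is not small.

By Lemma \ref{lip} and scaling, $u$ is locally Lipschitz. It suffices to find, for each point $x_0$, a vector $p_0$ such that $\Lip(u-p_0\cdot x;B_\rho(x_0))\to0$ as $\rho\to0$. Take $x_0=0$ and let $\ell=\lim_{\rho\to0}\Lip(u;B_\rho)$. If $\ell=0$ we take $p_0=0$. Otherwise put
$$u_\rho(x)=\frac{u(\rho x)-u(0)}{\ell\rho}.$$
Then $F[u_\rho]=f_\rho(x)$ in $B_2$, where the supremum and the Lipschitz constant of $|f_\rho|$ and $f_\rho$ respectively are bounded by some $\varepsilon_\rho\to0$. Also $L_\rho:=\Lip(u_\rho;B_2)\to1$, and we may assume $1\le L_\rho\le1.1$. Since $\Lip(u_\rho;B_{1/2})\ge1$, there are points of differentiability $z_\rho\in B_{1/2}$ such that $\nabla u_\rho(z_\rho)\to e$, with $|e|=1$, along a sequence $\rho\to0$.

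Let $\delta=10^{-4}$. For small $h>0$ and $z\in B_1$ define
$$H(z)=\max_{x,y\in\overline B_2}\Big\{\frac{u_\rho(x)-u_\rho(y)+e\cdot(x-y)}h-\frac{|x-y|^2}{2h^2}-\delta\frac{|x-z|^2}{h^2}\Big\}.$$
This function is continuous, and $0\le H\le H_0:=(1+L_\rho)^2/2<3$. At a maximizing pair, $|x-y|\le5h$ and $\delta|x-z|^2\le3h^2$. It follows that
\begin{equation}\label{Hlim}
H(z)\to\tfrac12|\nabla u_\rho(z)+e|^2\quad\mbox{as }h\to0,\mbox{ at every point of differentiability } z.
\end{equation}

Suppose that a $C^2$ function $\psi$ touches $H$ from above at a point $z$ where $H(z)>\frac74$, and let $(x,y)$ be a maximizing pair. Varying $z$ alone gives $\nabla\psi(z)=2\delta(x-z)/h^2$, so $h|\nabla\psi(z)|\le2\sqrt{3\delta}<\frac1{16}$. Varying $z$ together with $x$ shows that
$$u_\rho(x')-u_\rho(y')+e\cdot(x'-y')-\frac{|x'-y'|^2}{2h}-h\psi(x'-x+z)$$
has a local maximum at $(x,y)$. Here $q=(x-y)/h-e$ and $p=q+h\nabla\psi(z)$. From $\frac74<H(z)\le L_\rho(1+|q|)+\frac12$ we get $|q|\ge\frac18$, and also $|q|\le6$. Lemma \ref{two} with $B=I/h$ and $P=hD^2\psi(z)$ yields
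$$\M^+(D^2\psi)+C_0|\nabla\psi|^2\ge-C\varepsilon_\rho\quad\mbox{at }z .$$
Consequently, with $K=C_0/a$, the nonnegative function
$$W=\exp(KH_0)-\exp\big(K\max(H,\tfrac74)\big)$$
satisfies $\M^-(D^2W)\le C\varepsilon_\rho$ in $B_1$ in the usual viscosity sense. By the weak Harnack inequality \cite[Theorem 4.8]{CC}, for some universal $s>0$,
$$\|W\|_{L^s(B_{1/2})}\le C\big(W(z_\rho)+\varepsilon_\rho\big).$$

Let $h\to0$, using (\ref{Hlim}), and then $\rho\to0$ along our sequence. The right-hand side tends to $0$, so $|\nabla u_\rho+e|\to2$ in measure in $B_{1/2}$. Since $|\nabla u_\rho|\le L_\rho\to1$, this means that $\nabla u_\rho\to e$ in measure. Hence $u_\rho\to e\cdot x$ uniformly in $B_{1/2}$. Lemma \ref{flat}, applied to $2u_\rho(x/2)$, shows that $\Lip(u_\rho-e\cdot x;B_{1/4})\to0$ along the sequence. As $\Lip(u-\ell e\cdot x;B_\rho)$ is monotone in $\rho$, the vector $p_0=\ell e$ has the required property. \finproof

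\section{The first eigenvalue}

In this section we prove Theorem \ref{simple}. Let $\phi$ and $\widetilde\phi$ be positive eigenfunctions of $F$ and $\widetilde F$, given by Theorem \ref{known}(c). All statements about $\phi$ have analogues for $\widetilde\phi$. We first check that $\phi$ cannot solve two different equations.

\begin{lemme}\label{one}
If $f$ is continuous and $F[\phi]+\bar\lambda\phi^{1+\alpha}=f$ in $\Omega$, then $f\equiv0$.
\end{lemme}

\proofof{Proof} The function $\phi$ is $C^1$ and nowhere locally constant, so the points $x_0$ with $\nabla\phi(x_0)\ne0$ are dense. Near such a point, maximize
$$\phi(x)-\phi(y)-\tfrac j2|x-y|^2-\delta|x-x_0|^2 .$$
At the maximum $r\le C/j$ and $\delta|x-x_0|^2\le C/j$, so $\vartheta^2\le C\delta/j$ for large $j$. Apply Lemma \ref{two} with $B=jI$ and $P=2\delta I$, using one equation at $x$ and the other at $y$, in either order. Letting $j\to\infty$ we get $|f(x_0)|\le C\delta$, and $\delta>0$ is arbitrary. \finproof

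\subsection{Simplicity and isolation}

\proofof{Proof of (i)} Let $u$ solve (\ref{eig}) and be positive somewhere. If $\lambda\le\bar\lambda$, then $F[u]+\bar\lambda u^{1+\alpha}\ge0$ in $\{u>0\}$. Theorem \ref{main} with $v=\phi$ gives $u=t\phi$, and Lemma \ref{one} gives $\lambda=\bar\lambda$. If $\lambda>\bar\lambda$, then $u$ cannot be nonnegative: it would be positive by Theorem \ref{known}(a), against the definition of $\bar\lambda$. \finproof

In \cite{BD2} it is shown that $\lambda_e=\sup\{\bar\lambda(\Omega'):\ \Omega'\mbox{ smooth},\ \overline\Omega\subset\Omega'\}$ has a positive eigenfunction in $\Omega$, and it is asked whether $\lambda_e=\bar\lambda$ when $\Omega$ is not smooth. By (i), the answer is positive for our operators in Lipschitz domains.

\proofof{Proof of (ii)} Let $u_n$ solve (\ref{eig}) for $\lambda=\lambda_n$, with $\|u_n\|_\infty=1$, $\lambda_n\to\bar\lambda$ and $\lambda_n\notin\{\bar\lambda,\bar\lambda^-\}$. By (i) and its analogue for $\widetilde F$, each $u_n$ changes sign.

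Let $w$ be the solution of $F[w]=-1$ given by Theorem \ref{known}(b), and let $m_n=\max u_n>0$. In $\{u_n>0\}$ we have $F[u_n]\ge-2\bar\lambda m_n^{1+\alpha}$ for large $n$. Lemma \ref{weak} in this set gives
$$u_n\le(3\bar\lambda)^{1/(1+\alpha)}\,m_n\,w .$$
The same argument applies to $-u_n$ and $\widetilde F$. Hence the functions $u_n$ tend to $0$ at $\partial\Omega$ uniformly in $n$, and they attain both their maximum and their minimum in a fixed compact set $\mathcal K\subset\Omega$.

By Lemma \ref{lip}, a subsequence converges uniformly to a nontrivial solution $u$ of (\ref{eig}) with $\lambda=\bar\lambda$. If $u$ is positive somewhere, then $u>0$ in $\Omega$ by (i). Otherwise $u<0$ in $\Omega$ by Theorem \ref{known}(a). In both cases $u_n$ has a constant sign on $\mathcal K$ for large $n$, a contradiction. \finproof

\subsection{The inhomogeneous equation at $\lambda=\bar\lambda$}

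\proofof{Proof of (iii)} Let $u\ge0$ be a solution. Since $f\not\equiv0$, $u$ is not identically zero, and so $u>0$ by Theorem \ref{known}(a). Theorem \ref{main}, with $\phi$ as the subsolution and $u$ as the supersolution, shows that $u$ is a multiple of $\phi$. Lemma \ref{one} gives $f\equiv0$, a contradiction.

Now let $\bar\lambda\le\bar\lambda^-$, and let $u$ be a solution vanishing on $\partial\Omega$. We have just seen that $u$ is negative somewhere. In $\{u<0\}$,
$$\widetilde F[-u]+\bar\lambda^-|u|^{1+\alpha}=-f+(\bar\lambda^--\bar\lambda)|u|^{1+\alpha}\ge0 .$$
By Theorem \ref{main} for $\widetilde F$, $-u$ is a multiple of $\widetilde\phi$. By Lemma \ref{one} the right-hand side vanishes, so again $f\equiv0$. \finproof

The condition $\bar\lambda\le\bar\lambda^-$ is necessary. If $\bar\lambda^-<\bar\lambda$, then $u=-\widetilde\phi$ is a solution for $f=(\bar\lambda^--\bar\lambda)\widetilde\phi^{1+\alpha}<0$.

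\section{Appendix: failure of simplicity without (H3)}

We prove Theorem \ref{counter}. The operator satisfies (H2) with $a=\frac12$ and $A=\frac32$, since $|P|\le\tr P$ for $P\ge0$. We construct an eigenfunction which is not symmetric, in a symmetric dumbbell.

Write $x=(t,y)\in\R\times\R^{N-1}$. Let $\{|y|<R\}$ be the ball of $\R^{N-1}$ in which the first Dirichlet eigenvalue of $-\Delta$ is $1$; then $R>1$. Let $\Phi$ be its radial eigenfunction, with $\Phi(0)=\max\Phi=1$. As a function of $x$, $\Phi$ solves $F[\Phi]+\Phi=0$. The Hessian of $\Phi$ does not vanish on the closed ball: its trace is negative inside, and on the boundary it has the eigenvalue $\Phi'(R)/R\ne0$, because $N\ge3$.

\medskip\noindent{\bf A subsolution with bounded support.} Take $n\ge(2-\nu)/(1-\nu)$, and let
$$\eta(s)=(1-|s|^n)_+^2,\qquad\psi(t,y)=\eta(t/T)\Phi(y),$$
where $T\ge1$. At points where $\psi>0$ and $\nabla\psi\ne0$,
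$$F[\psi]+\psi=T^{-2}\eta''\Phi+\frac12\Big(\frac{|\eta'|\Phi}{T|\nabla\psi|}\Big)^\nu|D^2\psi| .$$
This is nonnegative where $\eta''\ge0$. Where $\eta''<0$, $|s|$ stays away from $1$. There $|D^2\psi|\ge\eta|D^2\Phi|\ge c$, and
$$|\eta''|\le C|s|^{n-2}\le C|s|^{(n-1)\nu}\le C|\eta'|^\nu .$$
Since $|\nabla\psi|\le C$ and $\Phi\le\Phi^\nu$, we get $F[\psi]+\psi\ge0$ if $T$ is large. At a zero of $\psi$ inside the cylinder $\{|y|<R\}$, every test function touching from above has zero gradient. So $\psi$ is a subsolution in the whole cylinder.

\medskip\noindent{\bf The domain and a supersolution.} Let $Z=\varepsilon\cosh t\,\cos3y_1$. For $|y|\le\pi/12$ we have $\Delta Z=-8Z$ and $|D^2Z|\le12Z$, so that $F[Z]+Z<0$. Choose first $\varepsilon$ small and then $t_1$ large, so that for $|y|\le\pi/12$
$$Z<\Phi/2\ \mbox{ at }t=0,\qquad Z>\Phi\ \mbox{ at }t=\pm t_1 .$$
Put $t_0=t_1+T+1$. Let $\Omega\subset\{|y|<R\}$ be a smooth bounded domain of revolution, diffeomorphic to a ball and even in $t$, such that
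$$\Omega\supset\{|t\pm t_0|<T,\ |y|<R\},\qquad\Omega\cap\{|t|\le t_1\}\subset\{|y|<\pi/12\}.$$
The function
$$u_0=\left\{\begin{array}{ll}
\Phi&\mbox{for }t\le-t_1,\\
\min(\Phi,Z)&\mbox{for }-t_1\le t\le0,\\
\min(\Phi/2,Z)&\mbox{for }0\le t\le t_1,\\
\Phi/2&\mbox{for }t\ge t_1
\end{array}\right.$$
is continuous on $\overline\Omega$ and positive in $\Omega$. Near each point it is a minimum of at most two supersolutions, so $F[u_0]+u_0\le0$. The subsolution $\psi_0(t,y)=\psi(t+t_0,y)$ vanishes on $\partial\Omega$, and $\psi_0\le u_0$.

\medskip\noindent{\bf Two eigenfunctions.} By Theorem \ref{known}(a) and (b) we can define positive functions $u_j$ by
$$F[u_{j+1}]=-u_j\ \mbox{ in }\Omega,\qquad u_{j+1}=0\ \mbox{ on }\partial\Omega .$$
For $\theta>1$, apply Lemma \ref{weak} to the pairs $(u_{j+1},\theta u_j)$ and $(\psi_0,\theta u_{j+1})$, and let $\theta\to1$. By induction, $\psi_0\le u_{j+1}\le u_j$. The H\"older estimate shows that $u_j$ converges uniformly to a solution $u$ of (\ref{eig}) with $\lambda=1$, and $\psi_0\le u\le u_0$. By Theorem \ref{known}(a), $u>0$, so $\bar\lambda\ge1$. By Theorem \ref{known}(d), $\bar\lambda=1$.

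The operator and the domain are invariant under $t\mapsto-t$, so $u(-t,y)$ is also a positive eigenfunction. It has the same maximum as $u$, so it could be proportional to $u$ only if $u$ were even in $t$. But $u(-t_0,0)=1$ and $u(t_0,0)\le\frac12$. \finproof

\end{document}
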